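\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks}
\newcommand{\arxiv}[1]{{\tt \href{http://arxiv.org/abs/#1}{arXiv:#1}}}
\newcommand{\moniker}[1]{{\em (#1)}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Stab{\mathcal{S}}
\def\Rec{\mathrm{Rec}}
\def\one{\mathbf{1}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\epsilon}

\begin{document}

\title[Threshold state by counting chips]{The threshold state of the fixed-energy sandpile, by counting chips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine used a Markov renewal theorem to find the limiting law of the threshold state of the fixed-energy sandpile on a finite Eulerian graph, as the initial number of chips tends to $-\infty$. We give a short proof that needs no renewal theory. Since each step adds exactly one chip, a prescribed threshold state can occur at only one time. Its probability is therefore given by a random walk on the sandpile group at a deterministic time. The resulting formula is exact before the limit is taken, and it gives an exponential rate of convergence. The same count proves the density conjecture of Poghosyan, Poghosyan, Priezzhev and Ruelle directly.
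\end{abstract}

\maketitle

\section{Introduction}

If sand is dropped at random on a graph with no sink, what does the pile look like when it first fails to stabilize? Its density was once expected to match the stationary density of the sandpile with a sink, but Fey, Levine and Wilson \cite{FLW} found graphs on which the two differ. Poghosyan, Poghosyan, Priezzhev and Ruelle \cite{PPPR} then conjectured that agreement is restored in the limit where the pile starts at a very negative height. Levine \cite{Levine} proved their conjecture as a consequence of a limit theorem for the threshold state, Theorem~\ref{t.main} below.

The difficulty in that theorem appears to be that the pile is observed at a random time. Levine handles it with a Markov renewal theorem. He applies this to a chain of pairs (vertex, recurrent sandpile), and proves it by subdividing the transitions of a chain and watching the subdivided chain on two subsets of its states. The textbook account \cite[Chapter 8]{CP} also takes the renewal route, and we know of no earlier proof that avoids it.

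We observe that the random time can be read off from the state being observed, by counting its chips. After that, all one needs from probability is that a lazy random walk on a finite abelian group converges to the uniform distribution.

\subsection{Outline}
We first set up the model, in the notation of \cite{Levine}, and state the results. In \textsection\ref{s.decomp} we determine which sandpiles are stabilizable, in \textsection\ref{s.walk} we bound the random walk, and in \textsection\ref{s.proof} we count chips. No result of \cite{Levine} is assumed. The classical description of the sandpile group (Lemma~\ref{l.dhar}), which is needed even to state the theorem, is reproved in the appendix. Thus the only facts about sandpiles that we take on trust are the abelian property and the termination of toppling in the presence of a sink \cite[Lemmas 2.2 and 2.4]{HLMPPW}.

\subsection{Sandpiles; Toppling}
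Fix a finite connected directed multigraph $G=(V,E)$ that is \emph{Eulerian}: the indegree and outdegree of each vertex $i$ have a common value $\deg(i)$. A \emph{sandpile} is an element $s \in \Z^V$, and $|s| = \sum_i s(i)$ is its number of chips. Write $\delta_i$ for a single chip at $i$, and
\[ \Delta u(i) = \sum_{e \text{ into } i} \big( u(e^-) - u(i) \big) \]
for the Laplacian, where $e^-$ is the tail of $e$. Then $\Delta \one = 0$, and $|\Delta u| = 0$ for all $u$.

To \emph{topple} $i$ is to add $\Delta\delta_i$, which moves one chip along each edge out of $i$. The toppling is \emph{legal} if $i$ holds at least $\deg(i)$ chips. A sandpile is \emph{stable} if it has no legal toppling, and \emph{stabilizable} if finitely many legal topplings make it stable. By the abelian property, the stable result $\Stab(s)$ and the number of times each vertex topples are the same for all ways of doing this.

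\subsection{The closed chain}
Let $i_1,i_2,\ldots$ be independent vertices with law $\alpha$, where $\alpha_i>0$ for every $i$. Starting from a sandpile $s_0$, the \emph{closed chain} obtains $s_t$ from $s_{t-1}$ by adding a chip at $i_t$ and then stabilizing if that is possible. Let
\[ \tau = \min\{t \geq 0 \,:\, s_t \text{ is not stabilizable}\}. \]
One calls $s_\tau$ the \emph{threshold state} and $i_\tau$ the \emph{epicenter}.

\subsection{The open chain}
\label{s.open}
Fix a vertex $z$, the \emph{sink}. Recurrent sandpiles are defined by Dhar's burning test \cite{Dhar}.

\begin{definition}
A sandpile $\rho$ is \emph{$z$-recurrent} if $\rho(z)=\deg(z)$, if $\rho(i)<\deg(i)$ for all $i \neq z$, and if it is legal to topple every vertex exactly once in some order beginning with $z$. We call this a \emph{burning order} for $\rho$.
\end{definition}

Let $\Rec(z)$ be the set of these sandpiles and $\kappa$ their number. A vertex receives at most $\deg(i)$ chips before its turn in a burning order, so $0 \leq \rho \leq \deg$ for all $\rho \in \Rec(z)$.

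The operator $\hat a_i$ adds a chip at $i$, topples vertices other than $z$ for as long as this is legal, and discards all chips that arrive at $z$. It permutes $\Rec(z)$, and every sandpile $s$ has a \emph{$z$-recurrent decomposition}
\begin{equation} \label{e.decomp} s = \rho + m\delta_z + \Delta v, \qquad \rho \in \Rec(z),\; m \in \Z,\; v \in \Z^V, \end{equation}
in which $\rho$ and $m$ are unique (see \textsection\ref{s.decomp}). Write $\rho_t$ and $m_t$ for the terms in the decomposition of $s_t$. We will see that $\rho_t = \hat a_{i_t}\rho_{t-1}$; this is the \emph{open chain}.

\subsection{Main theorem}

\begin{theorem} \label{t.main}
\moniker{Levine \cite{Levine}}
As $|s_0| \to -\infty$,
\begin{equation} \label{e.main}
\PP_{s_0}\{(i_\tau,\rho_\tau,m_\tau) = (i,\rho,m)\} \to \frac{\alpha_i}{\kappa}\, \one\{0 \leq m \leq |\hat a_i^{-1}\rho| - |\rho|\}.
\end{equation}
The convergence is uniform over $i \in V$, $\rho \in \Rec(z)$, $m \in \N=\{0,1,\ldots\}$ and over all $s_0$ with a given number of chips.
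\end{theorem}

We deduce this from an identity.

\begin{prop} \label{p.exact}
\moniker{Exact Formula}
Suppose that $|s_0|=-N<0$. Given $i \in V$, $\rho \in \Rec(z)$ and $m \in \N$, put $k = N+|\rho|+m$. Then
\begin{multline*}
\PP_{s_0}\{(i_\tau,\rho_\tau,m_\tau) = (i,\rho,m)\} \\
= \alpha_i\, \PP_{s_0}\{\rho_{k-1} = \hat a_i^{-1}\rho\}\, \one\{m \leq |\hat a_i^{-1}\rho| - |\rho|\}.
\end{multline*}
\end{prop}

In particular the error in \eqref{e.main} is exponentially small in $N$; an explicit bound is given in \textsection\ref{s.proof}.

\subsection{Comparison of densities}
There is an even simpler identity for the total amount of sand.

\begin{corollary} \label{c.density}
If $|s_0|=-N<0$, then for every $n \in \N$,
\begin{equation} \label{e.density} \PP_{s_0}\{|s_\tau| \leq n\} = \PP_{s_0}\{|\rho_{N+n}| \leq n\}. \end{equation}
Hence, as $|s_0| \to -\infty$, the law and the mean of $|s_\tau|$ converge to those of $|\rho|$ for a uniformly random $\rho \in \Rec(z)$.
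\end{corollary}

Convergence of the mean is the conjecture of \cite{PPPR}. Its proof in \cite{Levine} uses the theorem of Perrot and Pham \cite{PP} that the law of $|\rho|$ is the same for every sink. Here that statement is a byproduct, since the left side of \eqref{e.density} makes no reference to $z$. (Chan \cite{Chan} gave a related proof of sink independence, by counting classes of sinkless configurations with a given number of chips.)

\subsection{Idea of the proof}
The threshold is the first time at which the nondecreasing sequence $m_t$ is nonnegative. Its increments are the \emph{burst sizes} $1+|\rho_{t-1}|-|\rho_t|$, and \cite{Levine} treats their sum as a Markov renewal process. But this sum telescopes. So the pair $(\rho_t,m_t)$ determines $t$, and each value of $(i_\tau,\rho_\tau,m_\tau)$ corresponds to one specified step of the open chain at one specified time.

This also explains the size-biasing in \eqref{e.main}. A step of burst size $b$ triggers the threshold at exactly $b$ consecutive times, and at each of them it is taken with probability close to $\alpha_i/\kappa$.

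The decomposition \eqref{e.decomp} and the criterion of Lemma~\ref{l.stab} are Levine's, and Lemma~\ref{l.walk} is standard. Our contribution is the argument in \textsection\ref{s.proof}, which replaces the renewal theorem.

\section{\texorpdfstring{The $z$-recurrent decomposition}{The z-recurrent decomposition}}
\label{s.decomp}

The \emph{sandpile group} is $K = \Z^V/(\Delta\Z^V+\Z\delta_z)$. Write $[s]$ for the class of $s$ in $K$. Toppling does not change this class, and neither does discarding chips at $z$. The following is due to Dhar \cite{Dhar}; see \cite[Corollary 2.16 and Lemma 4.1]{HLMPPW} or the appendix.

\begin{lemma} \label{l.dhar}
Each $\hat a_i$ maps $\Rec(z)$ into itself, and $\rho \mapsto [\rho]$ is a bijection from $\Rec(z)$ to $K$.
\end{lemma}

Under this bijection $\hat a_i$ is translation by $[\delta_i]$, so it is a permutation. The decomposition \eqref{e.decomp} exists, with $\rho$ the recurrent representative of $[s]$ and $m=|s|-|\rho|$. Finally, $[s_t]=[s_{t-1}]+[\delta_{i_t}]$, so
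\begin{equation} \label{e.walk} [\rho_t]=[\rho_{t-1}]+[\delta_{i_t}], \qquad \text{that is,} \qquad \rho_t = \hat a_{i_t}\rho_{t-1}. \end{equation}

\begin{lemma} \label{l.stab}
The sandpile \eqref{e.decomp} is stabilizable if and only if $m<0$.
\end{lemma}

\begin{proof}
We use the least action principle \cite{FLP}: \emph{if $\sigma+\Delta u$ is stable for some $u \in \Z^V$, then $\sigma$ has no infinite sequence of legal topplings.} To prove it, add a constant to $u$ so that $u \geq 0$. Suppose that the numbers $w$ of topplings performed so far satisfy $w \leq u$ and $w(i)=u(i)$. Then $i$ holds $(\sigma+\Delta w)(i) \leq (\sigma+\Delta u)(i) < \deg(i)$ chips and cannot topple. So $w \leq u$ at all times.

If $m<0$, then $s-\Delta v = \rho+m\delta_z$ is stable, so legal toppling from $s$ comes to an end. If $m \geq 0$, then a burning order for $\rho$ is also legal for $\sigma=\rho+m\delta_z$. It leads back to $\sigma$ because $\Delta\one=0$, so it can be repeated forever. Hence no sandpile in $\sigma+\Delta\Z^V = s+\Delta\Z^V$ is stable.
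\end{proof}

\section{Random walk on the sandpile group}
\label{s.walk}

By \eqref{e.walk}, $[\rho_t]$ is a random walk on $K$. Its steps generate $K$, and one of them is $[\delta_z]=0$, so it converges to the uniform distribution. The usual Fourier argument \cite{Diaconis} shows this with a rate; see \cite{JLP} for a detailed study of this walk. For each character $\chi$ of $K$ let $\lambda_\chi = \sum_i \alpha_i \chi([\delta_i])$, and set
\[ \eps_t = \sum_{\chi \neq 1} |\lambda_\chi|^t. \]

\begin{lemma} \label{l.walk}
The sequence $\eps_t$ is nonincreasing and tends to $0$ exponentially fast. For all $s_0$, all $\eta \in \Rec(z)$ and all $t \geq 0$,
\[ \big| \kappa\, \PP_{s_0}\{\rho_t=\eta\} - 1 \big| \leq \eps_t. \]
\end{lemma}

\begin{proof}
If $\chi \neq 1$, then $\chi([\delta_i]) \neq 1 = \chi([\delta_z])$ for some $i$. Since $\alpha_i,\alpha_z>0$, this forces $|\lambda_\chi|<1$. By orthogonality of characters and \eqref{e.walk},
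\[ \kappa\, \PP_{s_0}\{\rho_t=\eta\} = \sum_\chi \EE_{s_0}\, \chi([\rho_t-\eta]) = \sum_\chi \chi([\rho_0-\eta])\, \lambda_\chi^t, \]
and the trivial character contributes $1$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.density}}{Proof of Theorem 1 and Corollary 3}}
\label{s.proof}

Let $|s_0|=-N<0$. The closed chain gains one chip per step, so $|s_t|=t-N$ and
\begin{equation} \label{e.clock} m_t = t-N-|\rho_t|. \end{equation}
The open chain gains at most one chip per step, so $m_t$ is nondecreasing. By Lemma~\ref{l.stab},
\begin{equation} \label{e.tau} \tau \leq t \quad \text{if and only if} \quad m_t \geq 0. \end{equation}
Since $0 \leq |\rho_t| \leq \#E$, it follows that $N \leq \tau \leq N+\#E$.

\begin{proof}[Proof of Proposition~\ref{p.exact}]
Put $\eta = \hat a_i^{-1}\rho$. If $(i_\tau,\rho_\tau,m_\tau)=(i,\rho,m)$, then \eqref{e.clock} gives $\tau = N+|\rho|+m = k$, and so the event
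\[ A = \{\rho_{k-1}=\eta,\; i_k=i\} \]
occurs. Conversely, on $A$ we have $\rho_k=\rho$, and \eqref{e.clock} gives
\[ m_k = m \geq 0, \qquad m_{k-1} = m-1+|\rho|-|\eta|. \]
By \eqref{e.tau}, on $A$ we therefore have $\tau=k$ if and only if $m \leq |\eta|-|\rho|$. Thus the event $\{(i_\tau,\rho_\tau,m_\tau)=(i,\rho,m)\}$ equals $A$ when this inequality holds, and is empty otherwise. As $k$ is deterministic, $i_k$ is independent of $\rho_{k-1}$, so $\PP_{s_0}(A)=\alpha_i\,\PP_{s_0}\{\rho_{k-1}=\eta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
In Proposition~\ref{p.exact} we have $k \geq N$. By Lemma~\ref{l.walk}, the two sides of \eqref{e.main} differ by at most
\[ \frac{\alpha_i}{\kappa}\, \eps_{N-1} \leq \eps_{N-1}. \]
The last bound depends on $s_0$ only through $N$, does not depend on $(i,\rho,m)$, and tends to $0$ as $N \to \infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.density}]
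By \eqref{e.tau} and \eqref{e.clock},
\[ \{|s_\tau| \leq n\} = \{\tau \leq N+n\} = \{m_{N+n} \geq 0\} = \{|\rho_{N+n}| \leq n\}, \]
which proves \eqref{e.density}. Lemma~\ref{l.walk} now gives convergence in law. The means converge as well, because $|s_\tau|=\tau-N$ lies between $0$ and $\#E$.
\end{proof}

\appendix
\section{Recurrent representatives}

For the reader's convenience we include a proof of the classical Lemma~\ref{l.dhar}, by standard arguments. Here ``stabilize'' refers to toppling the vertices other than $z$, and the number of chips at $z$ is ignored.

\begin{proof}[Proof of Lemma~\ref{l.dhar}]
\emph{Invariance.} Let $\rho \in \Rec(z)$, and let $u$ count the topplings that stabilize $\rho+\delta_i$. We can stabilize $\rho+\delta_i+\Delta\delta_z$ by completing a burning order for $\rho$ and then performing the topplings $u$. We can also perform the topplings $u$ first, which is legal because $\Delta\delta_z \geq 0$ off $z$, and then stabilize the result $\hat a_i\rho+\Delta\delta_z$. By the abelian property, this last stage topples each vertex other than $z$ exactly once. So $\hat a_i\rho \in \Rec(z)$.

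\emph{Injectivity.} Let $\rho,\rho' \in \Rec(z)$ satisfy $\rho'=\rho+\Delta v$ off $z$, where we may assume $v(z)=0$. Suppose that $\min v<0$, and let $i \neq z$ be the first minimizer of $v$ in a burning order for $\rho$. Then $\Delta v(i)$ is at least the number of edges into $i$ from earlier vertices. Since $i$ topples legally in its turn, $\rho'(i) \geq \deg(i)$, a contradiction. So $v \geq 0$. By symmetry $v \leq 0$, and hence $\rho=\rho'$.

\emph{Surjectivity.} The sandpile $\deg-\one+\delta_z$ is $z$-recurrent: list the vertices by increasing directed distance from $z$. So the image of $\Rec(z)$ in $K$ is finite and nonempty. Translation by any $[\delta_i]$ maps this image into itself, hence onto itself. The $[\delta_i]$ generate $K$, so the image is all of $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chan} S.~H. Chan, Abelian sandpile model and Biggs--Merino polynomial for directed graphs, \emph{J. Combin. Theory Ser. A} \textbf{154} (2018), 145--171. \arxiv{1412.4837}

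\bibitem{CP} S. Corry and D. Perkinson, \emph{Divisors and Sandpiles: An Introduction to Chip-Firing}, American Mathematical Society, 2018.

\bibitem{Dhar} D. Dhar, Self-organized critical state of sandpile automaton models, \emph{Phys. Rev. Lett.} \textbf{64} (1990), 1613--1616.

\bibitem{Diaconis} P. Diaconis, \emph{Group Representations in Probability and Statistics}, Institute of Mathematical Statistics, 1988.

\bibitem{FLP} A. Fey, L. Levine and Y. Peres, Growth rates and explosions in sandpiles, \emph{J. Stat. Phys.} \textbf{138} (2010), 143--159.

\bibitem{FLW} A. Fey, L. Levine and D.~B. Wilson, Driving sandpiles to criticality and beyond, \emph{Phys. Rev. Lett.} \textbf{104} (2010), 145703. \arxiv{0912.3206}

\bibitem{HLMPPW} A.~E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D.~B. Wilson, Chip-firing and rotor-routing on directed graphs, in \emph{In and Out of Equilibrium 2}, Progress in Probability \textbf{60}, Birkh\"auser, 2008, 331--364. \arxiv{0801.3306}

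\bibitem{JLP} D.~C. Jerison, L. Levine and J. Pike, Mixing time and eigenvalues of the abelian sandpile Markov chain, \emph{Trans. Amer. Math. Soc.} \textbf{372} (2019), 8307--8345. \arxiv{1511.00666}

\bibitem{Levine} L. Levine, Threshold state and a conjecture of Poghosyan, Poghosyan, Priezzhev and Ruelle, \emph{Comm. Math. Phys.} \textbf{335} (2015), 1003--1017. \arxiv{1402.3283}

\bibitem{PP} K. Perrot and T.~V. Pham, Chip-firing game and a partial Tutte polynomial for Eulerian digraphs, \emph{Electron. J. Combin.} \textbf{23} (2016). \arxiv{1306.0294}

\bibitem{PPPR} Su.~S. Poghosyan, V.~S. Poghosyan, V.~B. Priezzhev and P. Ruelle, Numerical study of the correspondence between the dissipative and fixed-energy abelian sandpile models, \emph{Phys. Rev. E} \textbf{84} (2011), 066119. \arxiv{1104.3548}

\end{thebibliography}

\end{document}
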